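\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=0.3ex,itemsep=0ex,parsep=0.3ex}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf\Large Two-connected spanning subgraphs of small degree\\
in graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $3$-connected $K_{3,t}$-minor-free graph has a
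$2$-connected spanning subgraph of maximum degree $3t+\OO(1)$, and that this
is optimal up to the additive constant. Bounds of this type were proved for
graphs on surfaces by Barnette, by Gao, and by Sanders and Zhao. More
generally, for $s\geq3$, the $s$-connected graphs in a minor-closed class have
$2$-connected spanning subgraphs of bounded degree exactly when the class
omits some $K_{s,t}$. The proofs rest on a rounding theorem: a random
$k$-connected spanning subgraph can be replaced by a single one whose degrees
exceed the expected degrees by at most a function of $k$.
\end{abstract}

\section{Introduction}\label{Intro}

One way to measure how close a graph comes to being Hamiltonian is to look for
a spanning subgraph of small maximum degree that retains some connectivity. A
spanning tree of maximum degree $2$ is a Hamiltonian path, and a $2$-connected
spanning subgraph of maximum degree $2$ is a Hamiltonian cycle. Both
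relaxations are well understood for $3$-connected planar graphs.
Barnette~\cite{Barnette66,Barnette94} showed that such a graph has a spanning
tree of maximum degree at most $3$, and a $2$-connected spanning subgraph of
maximum degree at most $15$. Gao~\cite{Gao} replaced $15$ by the optimal value
$6$. Sanders and Zhao~\cite{SZ} obtained a bound for $3$-connected graphs on
any surface that is linear in the Euler genus.

The obvious obstruction to such results is $K_{3,t}$ for large $t$, so it is
natural to ask whether excluding a $K_{3,t}$ minor can take the place of the
embedding. For trees it can. Chen, Egawa, Kawarabayashi, Mohar and
Ota~\cite{CEKMO} bounded the toughness of $s$-connected $K_{s,t}$-minor-free
graphs from below, which gives spanning trees of bounded degree by a theorem
of Win~\cite{Win}. Ota and Ozeki~\cite{OO} then found spanning trees of
maximum degree at most $t-1$ when $s=3$ and $t\geq4$ is even.

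These results do not yield $2$-connected subgraphs. For example, attach a leaf
to each vertex of an $n$-cycle, and add two vertices adjacent to all the
leaves. This graph is $3$-connected and has a spanning tree of maximum degree
$3$, yet each of its $2$-connected spanning subgraphs has maximum degree at
least $n/2$. To our knowledge, no degree bound was known for $2$-connected
spanning subgraphs of $3$-connected $K_{3,t}$-minor-free graphs with $t$
arbitrary. Our first result gives such a bound, and determines the best one up
to an additive constant.

\begin{thm}\label{K3t}
There is an absolute constant $c$ such that, for every integer $t\geq3$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item every $3$-connected $K_{3,t}$-minor-free graph has a $2$-connected
spanning subgraph of maximum degree at most $3t+c$;
\item some $3$-connected $K_{3,t}$-minor-free graph has no $2$-connected
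spanning subgraph of maximum degree less than $6\floor{(t-1)/2}$.
\end{enumerate}
\end{thm}

Part (a) is the case $s=3$ of the next theorem.

\begin{thm}\label{Kst}
There is an absolute constant $c$ such that, for all integers $s\geq3$ and
$t\geq2$, every $s$-connected $K_{s,t}$-minor-free graph has a $2$-connected
spanning subgraph of maximum degree at most $\frac12s!\,(t-1)+c$.
\end{thm}

For $t\geq s$ the graph $K_{s,t}$ is $s$-connected, and its connected spanning
subgraphs have maximum degree at least $t/s$. So Theorem~\ref{Kst} settles the
qualitative question for all minor-closed classes.

\begin{cor}\label{Dichotomy}
Let $\GG$ be a minor-closed class and let $s\geq3$. The $s$-connected graphs
in $\GG$ have $2$-connected spanning subgraphs of bounded maximum degree if
and only if $K_{s,t}\notin\GG$ for some $t$.
\end{cor}

If the graph is more highly connected, then so is the subgraph that we can
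find. Here $\OO_{k,s}(\cdot)$ hides a factor depending only on $k$ and $s$.

\begin{thm}\label{Higher}
For all integers $k\geq1$, $s\geq3$ and $t\geq2$, every $(k+s-1)$-connected
$K_{s,t}$-minor-free graph has a $k$-connected spanning subgraph of maximum
degree $\OO_{k,s}(t)$.
\end{thm}

Theorem~\ref{Kst} lowers the connectivity assumption by one when $k=2$. This
is impossible when $k=3$. To see this, join each vertex of an $n$-cycle to
each of $s-1$ further vertices, called hubs. The resulting graph is
$(s+1)$-connected for large $n$, and its $3$-connected spanning subgraphs have
maximum degree at least $n/(s-1)$. It has no $K_{s,s+2}$ minor, since one of
the $s$ branch sets on the smaller side would avoid the hubs, and would
therefore be adjacent to at most $s+1$ other branch sets.

All these upper bounds are deduced from the following rounding theorem, which
holds for arbitrary graphs.

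\begin{thm}\label{Main}
For every integer $k\geq1$ there is a number $c_k=2^{\OO(k^2)}$ with the
following property. Let $H$ be a random $k$-connected spanning subgraph of a
graph $G$, drawn from any distribution. Then $G$ has a $k$-connected spanning
subgraph $H'$ with
\[
\deg_{H'}(v)\leq\mathbb{E}[\deg_H(v)]+c_k\qquad\text{for every }v\in V(G).
\]
\end{thm}

The proof uses iterated rounding and relaxation, as developed by
Jain~\cite{Jain} and by Singh and Lau~\cite{SL}. Additive bounds were obtained
for edge-connectivity by Lau and Singh~\cite{LS}, and for rooted
arc-connectivity by Bansal, Khandekar and Nagarajan~\cite{BKN}, whose scheme
we follow. For vertex-connectivity, the closest results we know are those of
Fukunaga, Nutov and Ravi~\cite{FNR} and of Ene and Vakilian~\cite{EV}. They
also control edge costs, but lose a multiplicative factor in the degrees. We
need a purely additive loss to obtain the leading term in Theorem~\ref{K3t}.

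\section{Preliminaries}\label{Prelim}

Graphs are finite and simple unless stated otherwise. For $X\subseteq V(G)$,
let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We call
$X$ \emph{connected} if it is non-empty and $G[X]$ is connected. A
\emph{model} of a graph $M$ in $G$ is a family of pairwise disjoint connected
sets, called \emph{branch sets} and indexed by $V(M)$, such that adjacent
vertices of $M$ have branch sets joined by an edge. If there is no such model,
then $G$ is \emph{$M$-minor-free}.

\subsection{End-blocks}

Let $C$ be a connected graph with a cut-vertex. An \emph{end-block} of $C$ is
a block containing exactly one cut-vertex, and its other vertices form its
\emph{interior}. We use the following standard facts. There are at least two
interiors, and they are connected, pairwise disjoint and pairwise
non-adjacent. The vertices in no interior form a connected set, the
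\emph{core} of $C$, and each interior has exactly one neighbour in the core.
If $z$ is a cut-vertex, then each component of $C-z$ contains an interior.

\subsection{Sets with many neighbours}

The next lemma is a form of the toughness bound of Chen et al.~\cite{CEKMO}.
We give a proof of the version that we need. For fixed $t\geq2$ and for
$s\geq3$, let
\[
\alpha_s\coloneqq\tfrac12(s-1)!\,(t-1).
\]

\begin{lem}\label{Count}
Let $s\geq3$ and $t\geq2$, let $G$ be $K_{s,t}$-minor-free, and let
$S\subseteq V(G)$. Any family of pairwise disjoint connected subsets of
$V(G)\setminus S$, each with at least $s$ neighbours in $S$, has at most
$\alpha_s\abs{S}$ members.
\end{lem}

\begin{proof}
Contracting the sets and deleting vertices and edges gives a bipartite graph
$\Gamma$ with parts $X$ and $S$, in which every vertex of $X$ has degree $s$.
It has the following property.
\begin{quote}
$(\ast_s)$ There do not exist $t$ vertices of $X$, and $s$ disjoint connected
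sets avoiding them, such that each of the $t$ vertices has a neighbour in each
of the $s$ sets.
\end{quote}
We show that $(\ast_s)$ implies $\abs{X}\leq\alpha_s\abs{S}$. To \emph{merge}
two vertices $a,b\in S$ with a common neighbour $x$, contract the path $axb$
into a single vertex of $S$ and delete the other common neighbours. This
preserves $(\ast_s)$ and the degrees of the remaining vertices of $X$.

First let $s=3$. We prove that $\abs{X}\leq(t-1)(\abs{S}-2)$ whenever
$\abs{S}\geq2$, by induction on $\abs{S}$. We may assume that
$X\neq\varnothing$. Choose distinct $a,b\in S$ whose set $M$ of common
neighbours is non-empty. Every component of $\Gamma-\{a,b\}$ meets $S$. If
there are at least two components, then apply induction to each of them
together with $a$ and $b$, and add the bounds. So assume that $\Gamma-\{a,b\}$
is connected. The vertices of $M$ are leaves of this graph, so
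$\Gamma-\{a,b\}-M$ is connected and contains a neighbour of each of them. Thus
$\abs{M}\leq t-1$ by $(\ast_3)$. Now merge $a$ and $b$ and apply induction.

For $s\geq4$ we use induction on $s$ and then on $\abs{S}$. Again assume that
$X\neq\varnothing$. Choose $a\in S$ with $X_a\coloneqq N(\{a\})$ non-empty,
and let $S_a\coloneqq N(X_a)\setminus\{a\}$. The graph $\Gamma[X_a\cup S_a]$
satisfies $(\ast_{s-1})$, since $\{a\}$ could serve as an additional set. So
it has $(s-1)\abs{X_a}\leq(s-1)\alpha_{s-1}\abs{S_a}=\alpha_s\abs{S_a}$ edges.
Hence some $b\in S_a$ has at most $\alpha_s$ common neighbours with $a$. Merge
$a$ and $b$ and apply induction.
\end{proof}

\subsection{Bisets}\label{Bisets}

We describe vertex-connectivity by pairs of sets, following Frank and
Jord\'an~\cite{FJ}. Fix an integer $k\geq1$, a graph $G$, and a set $R$ of
$2k+1$ vertices of $G$. Let $h\coloneqq\binom{k+1}{2}$.

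Each edge $uv$ of $G$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The arc
$(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and $\Out(u)$ is the set of
arcs with tail $u$. A \emph{biset} is a pair $B=(B^-,B^+)$ with
$\varnothing\neq B^-\subseteq B^+\subseteq V(G)$. Let
$\partial B\coloneqq B^+\setminus B^-$. An arc \emph{enters} $B$ if its head
is in $B^-$ and its tail is not in $B^+$, and $\In(B)$ is the set of such
arcs. We call $B$ \emph{proper} if $R\not\subseteq B^+$.

Let $y$ map the arcs to $[0,1]$, and write $y(F)\coloneqq\sum_{e\in F}y(e)$.
We call $y$ \emph{feasible} if
\begin{equation}\label{Feasible}
\abs{\partial B}+y(\In(B))\geq k\qquad\text{for every proper biset }B.
\end{equation}
A set of arcs is \emph{feasible} if its indicator function is. Given a
feasible $y$, a proper biset is \emph{tight} if equality holds in
\eqref{Feasible}. For $r\in R$, let $\TT_r$ be the family of tight bisets $B$
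with $r\notin B^+$. For a set $U$ with $R\subseteq U\subseteq V(G)$, let
$\TT(U)$ be the family of tight bisets $B$ with $B^-\cap U=\varnothing$. Every
tight biset lies in some $\TT_r$.

Inclusion, union and intersection of bisets are defined coordinatewise. Two
bisets $A$ and $B$ \emph{cross} if $A^-\cap B^-\neq\varnothing$ and neither
contains the other. A family with no crossing pair is \emph{laminar}. When a
set $F$ of arcs has been specified, $\chi_B\in\mathbb{R}^F$ denotes the
indicator vector of $F\cap\In(B)$, and a family of bisets is
\emph{independent} if these vectors are linearly independent. The next lemma
is the standard uncrossing argument (see \cite{Jain,FNR}).

\begin{lem}\label{Uncross}
Let $y$ be feasible, let $F$ be a set of arcs on which $y$ is positive, and
let $\TT$ be one of the families $\TT_r$ or $\TT(U)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $A,B\in\TT$ and $A^-\cap B^-\neq\varnothing$, then $A\cap B$ and
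$A\cup B$ are in $\TT$, and $\chi_A+\chi_B=\chi_{A\cap B}+\chi_{A\cup B}$.
\item There is an independent laminar family $\LL\subseteq\TT$ whose vectors
span $\{\chi_B\colon B\in\TT\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The biset $A\cap B$ is proper. So is $A\cup B$. This is clear for $\TT_r$,
and for $\TT(U)$ it holds because
$(A^+\cup B^+)\cap R\subseteq\partial A\cup\partial B$, which has at most $2k$
elements. We have $\abs{\partial A}+\abs{\partial B}
=\abs{\partial(A\cap B)}+\abs{\partial(A\cup B)}$, and each arc enters at
least as many of $A,B$ as of $A\cap B,A\cup B$. By \eqref{Feasible}, both
$A\cap B$ and $A\cup B$ are tight, and the two counts agree for each arc on
which $y$ is positive. This proves (a).

(b) Let $\LL'$ be a maximal laminar subfamily of $\TT$. It suffices to show
that its vectors span. If not, choose $B\in\TT$ with $\chi_B$ outside their
span, crossing as few members of $\LL'$ as possible. By maximality, $B$
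crosses some $A\in\LL'$. By (a), one of $\chi_{A\cap B}$ and $\chi_{A\cup B}$
is outside the span. For a contradiction, we show that both $A\cap B$ and
$A\cup B$ cross fewer members of $\LL'$ than $B$ does.

Neither crosses $A$. Consider $L\in\LL'$ that does not cross $B$. If $L^-$
misses $A^-$, then $L$ does not contain $B$, so either $L\subseteq B$ or $L^-$
misses $B^-$. The same holds with $A$ and $B$ exchanged. If $L^-$ meets both
$A^-$ and $B^-$, then $L$ is comparable with both. Since $A$ and $B$ are
incomparable, $L$ then contains both or is contained in both. In each case $L$
crosses neither $A\cap B$ nor $A\cup B$.
\end{proof}

\begin{lem}\label{Translate}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The set of all arcs of a $k$-connected spanning subgraph of $G$ is
feasible.
\item The edges underlying a feasible set of arcs form a $k$-connected
spanning subgraph.
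\item In a minimal feasible set, each vertex is the head of at most $k(2k+1)$
arcs.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $B$ be proper, and choose $r\in R\setminus B^+$ and $v\in B^-$. By
Menger's theorem, the subgraph has $k$ internally disjoint paths from $r$ to
$v$. Each has an internal vertex in $\partial B$ or an arc entering $B$.

(b) Suppose that deleting a set $Z$ of fewer than $k$ vertices disconnects the
subgraph. Choose $r\in R\setminus Z$, and let $X$ be the vertex-set of a
resulting component that avoids $r$. Then $(X,X\cup Z)$ violates
\eqref{Feasible}.

(c) By minimality, each arc of the set enters a tight biset. If more than
$k(2k+1)$ of these arcs have head $v$, then $k+1$ of them enter members of the
same family $\TT_r$. All $k+1$ arcs enter the intersection of these members.
This is impossible, as the intersection is tight by Lemma~\ref{Uncross}(a).
\end{proof}

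\section{The rounding theorem}\label{Rounding}

We keep the notation of Section~\ref{Bisets}. The aim is to show that an
extreme feasible solution has few fractional arcs compared with the number of
their tails. The first lemma limits the length of chains of tight bisets.

\begin{lem}\label{Chains}
Let $y$ be feasible and let $U\subseteq V(G)$. Let $F$ be a set of arcs with
tails in $U$, such that $y$ is positive on $F$ and integer-valued outside $F$.
Let $\LL$ be an independent laminar family of tight bisets.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A chain in $\LL$ on which $B^-\cap U$ is constant has at most $h$
members.
\item At most $2h\abs{U}$ members $B$ of $\LL$ satisfy
$B^-\cap U\neq\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Along the chain, the sets $\partial B\cap U$ are nested. So the members
with $\abs{\partial B\cap U}=j$ all have the same set $B^+\cap U$. Since the
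arcs of $F$ have tails in $U$, the sets $F\cap\In(B)$ for these members are
nested. By independence, they are distinct and non-empty. By tightness, the
numbers $y(F\cap\In(B))$ are therefore distinct positive integers, each at
most $k-j$. Thus the chain has at most $\sum_{j=0}^{k-1}(k-j)=h$ members.

(b) Any two of the non-empty sets $B^-\cap U$ are disjoint or nested, so there
are at most $2\abs{U}$ distinct such sets. The members of $\LL$ giving any one
of them form a chain. Now apply (a).
\end{proof}

The bisets with $B^-\cap U=\varnothing$ may be far more numerous. However, the
next lemma shows that they always leave a fixed proportion of the dimensions
unconstrained.

\begin{lem}\label{Slack}
Let $y$ be feasible, let $F$ be the set of arcs $e$ with $0<y(e)<1$, and let
$U\supseteq R$ contain the tails of all arcs in $F$. If $\LL\subseteq\TT(U)$
is independent and laminar, then
\[
\abs{F}\leq3\cdot2^h\bigl(\abs{F}-\abs{\LL}\bigr).
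\]
\end{lem}

\begin{proof}
Inclusion makes $\LL$ a rooted forest whose roots are the maximal members. By
Lemma~\ref{Chains}(a), each chain in this forest has at most $h$ members. Add
a node $\infty$ as the parent of the roots.

For $e\in F$, the members $B$ such that $B^-$ contains the head of $e$ form a
path in the forest ending at a root (or there are none). Since $B^+$ grows
along this path, those that $e$ enters form an initial segment of it. Define a
multigraph $\Gamma$ with vertex-set $\LL\cup\{\infty\}$ and edge-set $F$ as
follows. If $e$ enters no member of $\LL$, then it is a loop at $\infty$.
Otherwise, $e$ joins the smallest member that it enters to the parent of the
largest member that it enters.

For $B\in\LL$, let $\psi_B\coloneqq\chi_B-\sum_A\chi_A$, where the sum is over
the children $A$ of $B$. Then $\psi_B(e)$ equals $1$ if $B$ is the lower end
of $e$ in $\Gamma$, equals $-1$ if $B$ is the upper end, and equals $0$
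otherwise. The vectors $\psi_B$ are linearly independent, since they arise
from the $\chi_B$ by a unitriangular transformation. This has two
consequences. First, $\Gamma$ is connected, since the $\psi_B$ would sum to
zero over a component avoiding $\infty$. Second, each $B\in\LL$ has degree at
least $2$ in $\Gamma$. Indeed, $\psi_B\neq0$ and
$\sum_{e\in F}\psi_B(e)y(e)$ is an integer by tightness, whereas no single
$y(e)$ with $e\in F$ is an integer.

Let $q\coloneqq\abs{F}-\abs{\LL}$, and let $Z$ consist of $\infty$ and the
members of $\LL$ of degree at least $3$. Then
\[
\sum_{z\in Z}\deg_\Gamma(z)
\leq3\Bigl(\deg_\Gamma(\infty)+\sum_{B\in\LL}(\deg_\Gamma(B)-2)\Bigr)=6q.
\]
So $F$ splits into at most $3q$ paths and cycles, each starting and ending in
$Z$ and having all its internal vertices outside $Z$.

The internal vertices of such a path or cycle form a sequence of distinct
members of $\LL$ in which consecutive members are comparable. Such a sequence
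lies in one tree of the forest, and removing the root of that tree leaves at
most two sequences of the same kind. By induction on the height of the forest,
it has at most $2^h-1$ terms. Hence each path or cycle has at most $2^h$
edges, and $\abs{F}\leq3q\cdot2^h$.
\end{proof}

Define
\[
b_k\coloneqq3\cdot2^h\bigl(2h(2k+1)(2k+2)+1\bigr)
\qquad\text{and}\qquad
c_k\coloneqq b_k+k(2k+1).
\]

\begin{lem}\label{Round}
For every feasible $y_0$ there is a feasible set $D$ of arcs such that
$\abs{D\cap\Out(v)}\leq y_0(\Out(v))+b_k$ for every vertex $v$.
\end{lem}

\begin{proof}
Let $d(v)\coloneqq y_0(\Out(v))$. For $W\subseteq V(G)$, call $(y,W)$
\emph{good} if $y$ is feasible and:
\begin{enumerate}[(i)]
\item $y(\Out(v))\leq d(v)$ for each $v\in W$;
\item for each $v\notin W$, the function $y$ is integer-valued on $\Out(v)$
and $y(\Out(v))\leq d(v)+b_k$.
\end{enumerate}
The pair $(y_0,V(G))$ is good. Choose a good pair $(y,W)$ with $W$ minimal. If
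$W=\varnothing$ then we are done, so suppose that $W\neq\varnothing$.

Keep the values of $y$ fixed on the arcs with tails outside $W$. The functions
with these values that form a good pair with $W$ make up a polytope, and we
may assume that $y$ is one of its extreme points. Let $F$ be the set of arcs
$e$ with $0<y(e)<1$. All of them have tails in $W$. The vectors $\chi_B$ for
tight $B$, together with the indicator vectors of $F\cap\Out(v)$ for $v\in W$,
span $\mathbb{R}^F$. Otherwise some non-zero $z\in\mathbb{R}^F$ is orthogonal
to all of them, and both $y+\varepsilon z$ and $y-\varepsilon z$ lie in the
polytope for small $\varepsilon>0$.

Let $U\coloneqq W\cup R$, so $\abs{U}\leq(2k+2)\abs{W}$. Apply
Lemma~\ref{Uncross}(b) to obtain $\LL\subseteq\TT(U)$, and
$\LL_r\subseteq\TT_r$ for each $r\in R$. The vectors of the families $\LL_r$
together span the vectors of all tight bisets. If $B\in\LL_r$ and
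$B^-\cap U=\varnothing$, then $\chi_B$ is spanned by the vectors of $\LL$. By
Lemma~\ref{Chains}(b), each $\LL_r$ has at most $2h\abs{U}$ other members.
Hence
\[
\abs{F}\leq\abs{\LL}+(2k+1)\cdot2h\abs{U}+\abs{W}.
\]
Lemma~\ref{Slack} now gives $\abs{F}\leq b_k\abs{W}$. So some $v\in W$ is the
tail of at most $b_k$ arcs of $F$. Raising $y$ to $1$ on these arcs gives a
function that forms a good pair with $W\setminus\{v\}$, contradicting the
choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\abs{V(G)}\leq2k$, then take $H'\coloneqq G$. Otherwise, fix any set $R$
of $2k+1$ vertices. Give both arcs of each edge $uv$ the value
$\Pr(uv\in E(H))$. The resulting function $y_0$ is feasible by
Lemma~\ref{Translate}(a) and convexity, and
$y_0(\Out(v))=\mathbb{E}[\deg_H(v)]$. Let $D$ be a minimal feasible subset of
the set given by Lemma~\ref{Round}. By Lemma~\ref{Translate}(b) and (c), the
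edges underlying $D$ form the required subgraph.
\end{proof}

We apply Theorem~\ref{Main} through the following criterion. For
$S\subseteq V(G)$, call a spanning subgraph $J$ of $G$
\emph{$(k,S)$-critical} if $J$ is $k$-connected, $J-S=G-S$, and $J-e$ is not
$k$-connected for each edge $e$ of $J$ with an end in $S$.

\begin{cor}\label{Criterion}
Let $G$ be a $k$-connected graph and let $d$ be a real number. Suppose that
$\sum_{v\in S}\deg_J(v)\leq d\abs{S}$ for every non-empty $S\subseteq V(G)$
and every $(k,S)$-critical subgraph $J$. Then $G$ has a $k$-connected spanning
subgraph of maximum degree at most $d+c_k$.
\end{cor}

\begin{proof}
Consider any $w\colon V(G)\to\mathbb{R}_{\geq0}$. Order the vertices so that
$w(v_1)\geq\dots\geq w(v_n)$, and let $S_i\coloneqq\{v_1,\dots,v_i\}$. Let
$J_0\coloneqq G$, and obtain $J_i$ from $J_{i-1}$ by deleting edges at $v_i$,
one at a time, until no more can be deleted without losing $k$-connectivity.
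Then $J_i$ is $(k,S_i)$-critical. So $H\coloneqq J_n$ satisfies
$\sum_{v\in S_i}\deg_H(v)\leq d\abs{S_i}$ for every $i$. Since $w$ is a
non-negative combination of the indicator functions of the $S_i$,
\[
\sum_vw(v)\deg_H(v)\leq d\sum_vw(v).
\]
Such an $H$ exists for every $w$. By the minimax theorem, there is a random
$k$-connected spanning subgraph in which every vertex has expected degree at
most $d$. Now apply Theorem~\ref{Main}.
\end{proof}

\section{Two-connected subgraphs}\label{TwoConnected}

Since $s\alpha_s=\frac12s!\,(t-1)$, Theorem~\ref{Kst} follows from
Corollary~\ref{Criterion} and the next lemma. Hence so does
Theorem~\ref{K3t}(a).

\begin{lem}\label{TwoCritical}
Let $s\geq3$ and $t\geq2$, and let $G$ be $s$-connected and
$K_{s,t}$-minor-free. If $S\subseteq V(G)$ is non-empty and $J$ is
$(2,S)$-critical, then $\sum_{v\in S}\deg_J(v)\leq(s\alpha_s+4)\abs{S}$.
\end{lem}

\begin{proof}
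If $\abs{S}=1$, then $G-S$ is $2$-connected, so the vertex of $S$ has degree
$2$ in $J$. Now assume that $\abs{S}\geq2$.

We first find a $2$-connected subgraph $Q$ of $J$ with $S\subseteq V(Q)$ and
$\sum_{v\in S}\deg_Q(v)\leq4\abs{S}$. Start with a cycle meeting $S$. While
some $v\in S$ is missing, use Menger's theorem to add a path through $v$ that
meets the current subgraph exactly in its two ends. Each vertex of $S$ has
degree $2$ when it first appears. Fewer than $\abs{S}$ paths are added, and
each contributes at most $2$ to the degrees of the earlier vertices. This
gives the bound.

Next, for each component $C$ of $G-S$, choose a set $E_C$ of edges of $J$
between $C$ and $S$ as follows. All these edges exist because $J$ is
$2$-connected.
\begin{enumerate}[(i)]
\item If $C$ has no cut-vertex, then take two edges with distinct ends in $S$,
and with distinct ends in $C$ unless $C$ is a single vertex.
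\item If $C$ has a cut-vertex, then take one edge from the interior of each
end-block. If these edges all have the same end $u\in S$, then also take an
edge from $C$ to $S\setminus\{u\}$.
\end{enumerate}
For every vertex $z$ of $G$, each component of $C-z$ is joined to
$S\setminus\{z\}$ by an edge of $E_C$, and $Q-z$ is connected. Thus $Q$, $G-S$
and the sets $E_C$ together form a $2$-connected spanning subgraph of $J$. By
criticality, it equals $J$. It therefore suffices to prove that
\begin{equation}\label{Attachments}
\sum_C\abs{E_C}\leq s\alpha_s\abs{S}.
\end{equation}
Note that every interior $I$ has at least $s-1$ neighbours in $S$, since
$N(I)$ separates $I$ from another interior and has only one vertex outside
$S$.

First suppose that $\abs{S}<s$, so $G-S$ has a single component $C$. If $C$
has no cut-vertex, then $\abs{E_C}=2$. Otherwise $\abs{S}=s-1$, and each
interior is adjacent to the core and to every vertex of $S$. So there are at
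most $t-1$ interiors, and $\abs{E_C}\leq t$. In both cases \eqref{Attachments}
holds, since $s\alpha_s\geq3(t-1)\geq t$.

Now suppose that $\abs{S}\geq s$. Then each component $C$ has at least $s$
neighbours in $S$. We claim that, after possibly contracting part of $C$ into
a vertex of $S$, the rest of $C$ contains at least $\abs{E_C}/s$ disjoint
connected sets that each have at least $s$ neighbours in $S$. These
contractions can be made in all the components at once, and they keep the
vertices of $S$ distinct. So the claim implies \eqref{Attachments}, by
Lemma~\ref{Count} applied to the resulting minor of $G$.

If $C$ has no cut-vertex, then the single set $V(C)$ suffices. Otherwise let
$I_1,\dots,I_\ell$ be the interiors in $C$. For each $i$, choose a set $N_i$
of $s-1$ neighbours of $I_i$ in $S$, including the end of the edge chosen for
$I_i$ in (ii). Extend $N_1$ to a set $T$ of $s$ neighbours of $C$ in $S$.
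Choose $v\in T$ to be absent from as many of the sets $N_i$ as possible, say
from $p$ of them.

Each $N_i$ omits a vertex of $T$, so $sp\geq\ell$. If $\abs{E_C}=\ell+1$, then
some vertex of $T$ lies in every $N_i$, so $(s-1)p\geq\ell$ and hence
$sp\geq\ell+1$. In either case, $p\geq\abs{E_C}/s$.

If $p<\ell$, then $v\in N_j$ for some $j$. Contract $I_j$ and the core into
$v$. Each of the $p$ interiors $I_i$ with $v\notin N_i$ is now adjacent to all
$s$ vertices of $N_i\cup\{v\}$, as required. If $p=\ell$, then contract the
core into $v$, together with one interior adjacent to $v$ if the core itself
is not adjacent to $v$. At least $\ell-1$ interiors remain, each with $s$
neighbours in $S$, and $s(\ell-1)\geq\ell+1$ since $s\geq3$ and $\ell\geq2$.
This proves the claim.
\end{proof}

It remains to prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{K3t}\textnormal{(b)}]
Let $j\coloneqq\floor{(t-1)/2}$, and let $T_0$ be a plane triangulation with
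$n>12j$ vertices. Obtain $T_1$ from $T_0$ by adding, in each face, a vertex
adjacent to its three corners. Obtain $G$ from $T_1$ by adding, for each face,
$j$ \emph{new} vertices adjacent to its three corners. Then $G$ is
$3$-connected and has $3j(2n-4)$ new vertices.

Each new vertex has just one neighbour outside $T_0$. So in every
$2$-connected spanning subgraph, each new vertex has a neighbour in $T_0$.
Some vertex of $T_0$ therefore has degree at least $6j(1-2/n)>6j-1$.

We finish by showing that $G$ is $K_{3,t}$-minor-free. If $j=1$ then $G$ is
planar, so assume that $j\geq2$, and thus $t\geq5$. Suppose that $G$ has a
model of $K_{3,t}$, and choose one with as few vertices as possible. The
neighbourhood of a new vertex is a clique, so a new vertex could be removed
from any branch set of size at least $2$. Hence each new vertex in the model
forms a branch set on its own. Having degree $3$, it is on the side of size
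$t$. For each face of $T_1$ whose new vertices are used by the model, keep
just one of those used. This leaves a model of $K_{3,m}$ in a planar graph,
where $m\geq t/j>2$, a contradiction.
\end{proof}

\section{Higher connectivity}\label{KConnected}

For general $k$, the laminar families of Section~\ref{Rounding} replace the
end-blocks. Theorem~\ref{Higher} follows from Corollary~\ref{Criterion} and
the next lemma.

\begin{lem}\label{KCritical}
Let $k\geq1$, $s\geq3$ and $t\geq2$, and let $G$ be $(k+s-1)$-connected and
$K_{s,t}$-minor-free. If $S\subseteq V(G)$ is non-empty and $J$ is
$(k,S)$-critical, then $J$ has $\OO_{k,s}(t\abs{S})$ edges with an end in $S$.
\end{lem}

\begin{proof}
We may assume that $G$ has a set $R$ of $2k+1$ vertices. Let $D_0$ be the set
of arcs of $J$ with tails outside $S$. By Lemma~\ref{Translate}(a), there is a
minimal set $F$ of arcs of $J$ with tails in $S$ such that $D_0\cup F$ is
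feasible. Let $D$ be a minimal feasible subset of $D_0\cup F$. By
Lemma~\ref{Translate}(b) and criticality, every edge of $J$ with an end in $S$
underlies an arc of $D$. By Lemma~\ref{Translate}(c), there are at most
$\abs{F}+k(2k+1)\abs{S}$ such edges. So it suffices to bound $\abs{F}$.

Let $y$ be the indicator function of $D_0\cup F$, and take
$\LL_r\subseteq\TT_r$ from Lemma~\ref{Uncross}(b) for each $r\in R$. By
minimality, each arc of $F$ enters a tight biset, and so enters a member of
some $\LL_r$. Hence $\abs{F}\leq k\sum_{r\in R}\abs{\LL_r}$.

Fix $r$, and let $B_1,\dots,B_\nu$ be the minimal members of
$\{B\in\LL_r\colon B^-\cap S=\varnothing\}$. The members of $\LL_r$ containing
any one $B_i$ form a chain. So Lemma~\ref{Chains} with $U=S$ gives
\[
\abs{\LL_r}\leq2h\abs{S}+h\nu.
\]
Let $X_i$ be the vertex-set of a component of $G[B_i^-]$. These sets are
pairwise disjoint. Since $J-S=G-S$, each vertex of $N(X_i)\setminus S$ either
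lies in $\partial B_i$ or is the tail of an arc of $D_0$ entering $B_i$. Also,
$B_i$ is tight and is entered by an arc of $F$. Thus
$\abs{N(X_i)\setminus S}\leq k-1$.

By the connectivity of $G$, either $X_i$ has at least $s$ neighbours in $S$,
or $X_i\cup N(X_i)=V(G)$. If $\abs{S}\geq s$, then $X_i$ has at least $s$
neighbours in $S$ in both cases, and $\nu\leq\alpha_s\abs{S}$ by
Lemma~\ref{Count}. If $\abs{S}<s$, then the sets $X_i$ with $i\geq2$ lie in
$N(X_1)\setminus S$, and $\nu\leq k$. Therefore
$\abs{F}=\OO_{k,s}(t\abs{S})$.
\end{proof}

\section{Concluding Remarks}

Our results leave several quantitative questions open.

\smallskip
\textbf{Q1.} Theorem~\ref{K3t} does not determine the exact optimum, and the
additive constant given by our proof is in the thousands. For odd $t\geq3$,
does every $3$-connected $K_{3,t}$-minor-free graph have a $2$-connected
spanning subgraph of maximum degree at most $3(t-1)$? This would match
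Theorem~\ref{K3t}(b), and for $t=3$ it is Gao's bound~\cite{Gao}.

\smallskip
\textbf{Q2.} The factorial in Theorem~\ref{Kst} comes entirely from
Lemma~\ref{Count}. Is there a bound that is polynomial in both $s$ and $t$?

\smallskip
The proof of Theorem~\ref{Main} is algorithmic. The constraints
\eqref{Feasible} can be separated by maximum-flow computations. So in
polynomial time one can find a feasible $y_0$ minimising
$\max_vy_0(\Out(v))$, and carry out each of the $\abs{V(G)}$ steps that remove
a vertex from $W$ in Lemma~\ref{Round}. Given a $k$-connected graph, this
produces a $k$-connected spanning subgraph whose maximum degree is within
$c_k$ of the minimum possible. For $k=1$, F\"urer and Raghavachari~\cite{FR}
achieved an additive error of $1$.

\smallskip
\textbf{Q3.} Does Theorem~\ref{Main} hold with $c_k$ polynomial in $k$? The
only exponential loss in our proof is the factor $2^h$ in Lemma~\ref{Slack}.

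\end{document}
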